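# Nearly Proportional and Nearly Efficient Approval Rankings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ranking of the candidates in an approval election provides a committee of every size. Becker and Frank recently asked whether all these committees can satisfy both proportional justified representation (PJR) and weak Pareto optimality. We answer this question positively up to logarithmic terms. For every $\varepsilon>0$, we compute a ranking in which the top $k$ candidates satisfy PJR up to a factor $1+\varepsilon$, and no other $k$ candidates give every voter $O(\varepsilon^{-2}\log k)$ more approved winners. For sequential Phragmén, the latter gap can be linear in $k$. The same algorithm with other parameters achieves exact weak Pareto optimality and PJR up to a factor $O(\log^2 k)$. We also show that nothing comparable is possible for extended justified representation (EJR), even if both requirements are relaxed by small powers of $k$. The exact question for PJR remains open.

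## 1 Introduction

In many elections, the number of seats is not known in advance. A hiring panel may rank applicants before its budget is approved, and a website cannot know how far down a list its users will read. The outcome is then a ranking, and each of its prefixes has to work as a committee [11].

We would like these committees to be *proportional*, so that large groups of like-minded voters receive their share of the seats. We would also like them to be *efficient*. At the very least, there should be no committee of the same size that all voters strictly prefer. This requirement is called weak Pareto optimality.

For a single committee size, Proportional Approval Voting meets both goals [1, 7]. For rankings, the two goals interfere: a candidate who is a good choice for a short prefix can become wasteful in combination with candidates who must be added later. Becker and Frank [3] showed that weak Pareto optimality of all prefixes is compatible with justified representation (JR) and incompatible with EJR. They left the intermediate axiom PJR open.

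JR promises a group only one seat, however large the group is. To our knowledge, no efficient ranking was known whose guarantee grows in proportion to a group's entitlement. The standard PJR ranking, sequential Phragmén, can be far from efficient: for every $d$, there is a profile on which another committee of size $20d+2$ gives every voter $d$ more approved winners [3, Proposition 3].

**Our Contribution.** We measure how far a committee is from being dominated by a linear program, whose optimal solutions identify candidates that can be added safely (Section 3). We combine this measure with a payment process (Section 4) and obtain two guarantees, each holding for all prefixes simultaneously (Section 5). We then prove that EJR behaves very differently (Section 6). In the table, a *loss* below $d$ means that no committee of the same size gives every voter $d$ more approved winners.

| | Proportionality of the top $k$ | Loss | |
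|---|---|---|---|
| Theorem 1 | $(1+\varepsilon)$-PJR+ | $O(\varepsilon^{-2}\log k)$ | polynomial time |
| Theorem 2 | $O(\log^2 k)$-PJR+ | $0$ | polynomial time |
| Theorem 3 | $\alpha(k)$-EJR | below $d(k)$ | impossible if $\alpha(k)^5d(k)=o(k)$ |

These results fall short of deciding whether *exact* PJR is compatible with weak Pareto optimality. Also, Theorem 2 does not imply exact JR, so it complements the positive result of [3] without containing it.

**Related Work.** JR and EJR are due to Aziz et al. [1], PJR to Sánchez-Fernández et al. [10], and PJR+ to Brill and Peters [5]. Proportional rankings were introduced by Skowron et al. [11]. For a single committee size, Peters, Vaish and Yadav [8] compute a weakly Pareto optimal committee satisfying a strengthening of EJR in polynomial time.

The closest work is that of Becker and Frank [3]. Their rule alternates between steps that represent new voters and steps certified by a minimax program, and its analysis averages over a fractional cover of the electorate. We use the same averaging idea. However, their program is solved once, whereas ours depends on the current committee and accounts for the limited supply of candidates. Our lower bound uses a grid of row and column candidates, as does their example for sequential Phragmén.

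Certifying PJR by voter payments is standard [4, 9]. Baychkov, Brill and Utke [2] top up voters' endowments after earlier selections have been only partly paid for, and our rounds do the same. Our covering step is the classical greedy algorithm for set cover [6].

## 2 Preliminaries

Let $N=\{1,\dots,n\}$ be a set of voters and $C$ a set of $m$ candidates. Voter $i$ approves the set $A_i\subseteq C$, and $N_c=\{i: c\in A_i\}$ is the set of *supporters* of $c$. A *committee* is a set $W\subseteq C$, and voter $i$'s utility is $u_i(W)=|A_i\cap W|$. For $S\subseteq N$, we write $A(S)=\bigcup_{i\in S}A_i$. Given a ranking of $C$, we let $W_k$ denote its top $k$ candidates.

**Definition 1.** Let $\alpha\ge1$, and let $W$ be a committee of size $k$.

- $W$ satisfies *$\alpha$-PJR+* if, for all $c\notin W$ and $S\subseteq N_c$,
$$|W\cap A(S)|\ \ge\ \Big\lfloor \frac{|S|k}{\alpha n}\Big\rfloor .$$
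- $W$ satisfies *$\alpha$-EJR* if, for every integer $\ell\ge1$, every group $S$ with $|S|\ge\alpha\ell n/k$ and $|\bigcap_{i\in S}A_i|\ge\ell$ contains a voter $i$ with $u_i(W)\ge\ell$.

For $\alpha=1$, these are PJR+ and EJR. The axiom *$\alpha$-PJR* concerns the same groups as $\alpha$-EJR but only asks that $|W\cap A(S)|\ge\ell$. It follows from $\alpha$-PJR+, because either all common candidates of $S$ are elected or $S\subseteq N_c$ for some $c\notin W$.

**Definition 2.** Let $d\ge1$ be an integer. A committee $W$ is *$d$-dominated* if some committee $T$ with $|T|=|W|$ satisfies $u_i(T)\ge u_i(W)+d$ for all $i\in N$. It is *weakly Pareto optimal* if it is not $1$-dominated.

For a vector $x\in[0,1]^C$, we write $|x|=\sum_c x_c$ and $u_i(x)=\sum_{c\in A_i}x_c$. For $r\in\mathbb R^N_{\ge0}$ and $S\subseteq N$, we write $r(S)=\sum_{i\in S}r_i$.

## 3 Safe Extensions of a Committee

In this section, we determine which candidates can be added to a committee without bringing it closer to being dominated.

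**Definition 3.** For a committee $W$ and an integer $d\ge1$, let
$$\tau_d(W)=\min\big\{|x| : x\in[0,1]^C,\ u_i(x)\ge u_i(W)+d \text{ for all } i\in N\big\},$$
with $\tau_d(W)=\infty$ if there is no such $x$. If $x$ attains the minimum, we call the candidates in $Q(x)=\{c\notin W: x_c>0\}$ *safe*.

If $\tau_d(W)>|W|$, then $W$ is not $d$-dominated. Moreover, $\tau_d(W)$ cannot decrease when $d$ grows or when candidates are added to $W$.

**Example 1.** Arrange six voters in two rows and three columns. For each row and each column, there are many candidates approved by exactly its voters. If $W$ contains one candidate per column, then $\tau_1(W)=4>|W|$. Every optimal solution puts weight $2$ on each row, so only row candidates are safe. If $W$ contains two candidates per column, then $\tau_1(W)=6=|W|$, and $W$ is $1$-dominated by three candidates per row. $\diamond$

Our first lemma justifies the name "safe". It applies to whole sets of candidates, which lets us use one optimal solution for many consecutive steps.

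**Lemma 1.** *If $x$ attains $\tau_d(W)$ and $X\subseteq Q(x)$, then $\tau_d(W\cup X)\ge\tau_d(W)+|X|$.*

*Proof.* Assume that some $y$ is feasible for $\tau_d(W\cup X)$ and has $|y|<|x|+|X|$. For $\delta\in(0,1)$, let
$$z=(1-\delta)x+\delta(y-\mathbf 1_X).$$
Since $x_c>0$ for all $c\in X$, we have $z\in[0,1]^C$ when $\delta$ is small. Since $X\cap W=\emptyset$, every voter has $u_i(y-\mathbf 1_X)\ge u_i(W)+d$, and hence $u_i(z)\ge u_i(W)+d$. But $|z|<|x|$, which contradicts the optimality of $x$. $\square$

The second lemma shows that safe candidates reach a sizable part of any group of voters whenever $\tau_d(W)$ is small.

**Lemma 2.** *If $x$ attains $\tau_d(W)$, then $Q(x)\neq\emptyset$, and for every $r\in\mathbb R_{\ge0}^N$ some $c\in Q(x)$ satisfies*
$$r(N_c)\ \ge\ \frac{d}{\tau_d(W)}\,r(N).$$

*Proof.* The candidates in $W$ contribute at most $u_i(W)$ to $u_i(x)$. Therefore $\sum_{c\in A_i\cap Q(x)}x_c\ge d$ for every voter $i$, and in particular $Q(x)\neq\emptyset$. Multiplying by $r_i$ and summing over the voters gives
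$$\sum_{c\in Q(x)}x_c\,r(N_c)\ge d\,r(N).$$
The claim follows because $\sum_{c\in Q(x)}x_c\le\tau_d(W)$. $\square$

## 4 The Guarded Payment Rule

We now describe the rule. It has two parameters: a nondecreasing *tolerance* $d(0),d(1),\dots$ of positive integers, and increasing *budgets* $B_1<B_2<\cdots$, which may be chosen as the rule runs. The *slack* of a committee is
$$\sigma(W)=\tau_{d(|W|)}(W)-|W|.$$

The rule lets voters buy candidates at price $1$, as long as the slack permits. When the slack is nearly used up, they may buy only safe candidates. If they cannot afford any of those, a batch of safe candidates is elected at a discount.

**Definition 4 (Guarded Payment Rule).** Start with $W=\emptyset$ and balances $r_i=0$. Candidates are ranked in the order in which they join $W$. Call $c\notin W$ *affordable* if $r(N_c)\ge1$. To *buy* an affordable $c$ means to add it to $W$ and deduct a total of $1$ from its supporters, emptying their balances in a fixed order.

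In round $j$, first give each voter enough money that she has received $B_j/n$ in total. Then repeat the following while some candidate is affordable.

1. If $\sigma(W)>1$, buy an affordable candidate.
2. Otherwise, compute a vector $x$ attaining $\tau_{d(|W|)}(W)$.
   - (a) If some candidate in $Q(x)$ is affordable, buy it.
   - (b) If not, perform a *covering step*. Keep $x$ and $Q(x)$ fixed. While $r(N)\ge1$, add to $W$ a candidate $c\in Q(x)$ that maximizes $r(N_c)$, and let its supporters pay their entire balances to $c$.

The last round is the first one with $B_j\ge m$. Afterwards, add the remaining candidates one by one. Choose any candidate if $\sigma(W)>1$, and a safe one otherwise.

After a covering step, no candidate is affordable. Hence each round contains at most one covering step, at its end. We first check that this step is well defined and bound its length.

**Lemma 3.** *Consider a covering step that starts with $|W|=\kappa$. It adds distinct candidates, each of which receives less than $1$. Moreover, $\kappa\ge1$, and the number of added candidates is at most*
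$$\frac{(\kappa+1)\big(1+\ln(\kappa+1)\big)}{d(\kappa)}.$$

*Proof.* Let $\rho=d(\kappa)/(\kappa+1)$. At the start we have $\sigma(W)\le1$, so $\tau_{d(\kappa)}(W)\le\kappa+1$. By Lemma 2, for every balance vector $r$ that occurs during the step,
$$\max_{c\in Q(x)}r(N_c)\ \ge\ \rho\,r(N). \tag{1}$$
A candidate that has already been added has $r(N_c)=0$, so it is not chosen again. Initially $r(N_c)<1$ for all $c\in Q(x)$, and balances only decrease. Thus each added candidate receives less than $1$.

At the start, some candidate is affordable, so $r(N)\ge1$. Together with (1), this gives
$$1\le r(N)<1/\rho\le\kappa+1 .$$
In particular, $\rho<1$ and $\kappa\ge1$. By (1), each addition multiplies $r(N)$ by at most $1-\rho\le e^{-\rho}$. The step therefore ends after at most $\lceil\ln(\kappa+1)/\rho\rceil\le(1+\ln(\kappa+1))/\rho$ additions. $\square$

The efficiency of the rule does not depend on the budgets.

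**Proposition 1.** *No prefix $W_k$ of the resulting ranking is $d(k)$-dominated.*

*Proof.* We show that $\sigma(W_k)>0$ for all $k$. Initially, $\sigma(\emptyset)\ge d(0)>0$. Adding any candidate lowers the slack by at most $1$, because $\tau$ does not decrease. The rule makes unrestricted choices only when the slack exceeds $1$, so these keep it positive.

Every other prefix has the form $W\cup X$. Here $W$ is the earlier prefix for which the current vector $x$ was computed, and $X\subseteq Q(x)$. By Lemma 1 and the monotonicity of the tolerance,
$$\sigma(W\cup X)\ \ge\ \tau_{d(|W|)}(W\cup X)-|W|-|X|\ \ge\ \sigma(W)\ >\ 0. \qquad\square$$

## 5 Proportionality Guarantees

In this section, we choose the parameters. Let $k_j$ be the size of $W$ at the end of round $j$, and let $k_0=0$. The following proposition says that this committee is proportional with respect to $B_j$ seats. It then remains to compare $k_j$ with $B_j$.

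**Proposition 2.** *If $k\ge k_j$ and $B_j\ge k/\alpha$, then $W_k$ satisfies $\alpha$-PJR+.*

*Proof.* Let $c\notin W_k$ and $S\subseteq N_c$. At the end of round $j$, candidate $c$ is neither elected nor affordable, so $r(S)<1$. The voters in $S$ have thus spent more than $|S|B_j/n-1$.

They have paid only for candidates in $W_{k_j}\cap A(S)$, and each of these has received at most $1$. Hence $|W_k\cap A(S)|>|S|B_j/n-1$. The left-hand side is an integer, so it is at least
$$\lfloor|S|B_j/n\rfloor\ \ge\ \lfloor|S|k/(\alpha n)\rfloor. \qquad\square$$

With a logarithmic tolerance, covering steps take up only a small fraction of the seats. This gives our main result.

**Theorem 1.** *Let $\varepsilon\in(0,1]$ be rational, and let*
$$d(k)=\lceil40/\varepsilon^2\rceil\,\big(1+\lceil\log_2(k+1)\rceil\big).$$
*Every profile has a ranking in which each prefix $W_k$ satisfies $(1+\varepsilon)$-PJR+ and is not $d(k)$-dominated. For fixed $\varepsilon$, it can be computed in polynomial time.*

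*Proof.* Run the rule with this tolerance and with budgets $B_j=\frac12(1+\varepsilon/4)^{j-1}$. Efficiency follows from Proposition 1.

Let $\gamma=\varepsilon^2/40$. By Lemma 3, a covering step that starts at size $\kappa$ adds at most $\gamma(\kappa+1)\le2\gamma\kappa$ candidates. We will also use the bound
$$\sum_{i\le j}4\gamma B_i\ \le\ 4\gamma B_j\cdot\frac{4+\varepsilon}{\varepsilon}\ \le\ \frac{\varepsilon}{2}B_j. \tag{2}$$

We claim that the covering step of round $j$, if there is one, adds at most $4\gamma B_j$ candidates. Suppose that this holds for all earlier rounds. In rounds $1,\dots,j$, at most $B_j$ candidates are bought, since each costs $1$. By (2), the covering step of round $j$ therefore starts at a size
$$\kappa\le(1+\varepsilon/2)B_j\le2B_j .$$
It adds at most $2\gamma\kappa\le4\gamma B_j$ candidates, which proves the claim. Applying (2) once more, we obtain $k_j\le(1+\varepsilon/2)B_j$ for all $j$.

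Now fix $k$, and let $j$ be the last round with $k_j\le k$. It exists because $B_1<1$ implies $k_1=0$. If $j$ is the final round, then $B_j\ge m\ge k$. Otherwise,
$$k<k_{j+1}\le(1+\varepsilon/2)(1+\varepsilon/4)B_j\le(1+\varepsilon)B_j.$$
In both cases, Proposition 2 shows that $W_k$ satisfies $(1+\varepsilon)$-PJR+.

There are $O(\varepsilon^{-1}\log(2m))$ rounds, and the rule solves $O(m)$ linear programs of polynomial size. Balances change only by additions and subtractions, so they have a common denominator of polynomial length. $\square$

If we insist on exact weak Pareto optimality, a covering step may be longer than the whole ranking built so far. We compensate by letting the budget catch up after each round.

**Theorem 2.** *Let $\alpha(k)=16(2+\ln 2k)^2$. Every profile has a ranking in which each prefix $W_k$ is weakly Pareto optimal and satisfies $\alpha(k)$-PJR+. It can be computed in polynomial time.*

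*Proof.* Run the rule with tolerance $d\equiv1$ and budgets
$$B_1=2,\qquad B_{j+1}=2\max\{B_j,k_j\}.$$
Weak Pareto optimality follows from Proposition 1. There are $O(\log(2m))$ rounds, so the running time is polynomial as before.

Write $L_j=2+\ln(2B_j)$, and note that $L_j\ge3$. After the purchases of round $j$, the committee has a size $\kappa\le k_{j-1}+B_j\le\frac32B_j$. Thus $\kappa+1\le2B_j$, and Lemma 3 yields
$$k_j\ \le\ \kappa+(\kappa+1)\big(1+\ln(\kappa+1)\big)\ \le\ 2L_jB_j.$$
It follows that $B_{j+1}\le4L_jB_j$ and $L_{j+1}\le L_j+\ln(4L_j)\le2L_j$. Combining these bounds gives
$$k_{j+1}\ \le\ 2L_{j+1}B_{j+1}\ \le\ 16L_j^2B_j. \tag{3}$$

Fix $k$. If $k<k_1$, then $k<4L_1<14<\alpha(k)$, and $\alpha(k)$-PJR+ requires nothing. Otherwise, let $j$ be the last round with $k_j\le k$.

- If $B_j\ge k$, then Proposition 2 applies directly.
- If $B_j<k$, then $j$ is not the final round, and $L_j\le2+\ln2k$. By (3), we have $k<k_{j+1}\le\alpha(k)B_j$, so Proposition 2 applies again. $\square$

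## 6 Extended Justified Representation

The covering step works because PJR lets a group count candidates that are approved by different members. EJR does not allow this, and we now show that the difference is essential. The following theorem strengthens the incompatibility of exact EJR and weak Pareto optimality from [3].

**Theorem 3.** *For all integers $\alpha,d\ge1$, there are a profile and sizes $k<k'\le2^{23}\alpha^5d$ with the following property. If committees $W\subseteq W'$ of sizes $k$ and $k'$ both satisfy $\alpha$-EJR, then at least one of them is $d$-dominated.*

*Proof.* Let
$$H=32\alpha,\qquad h=H-2,\qquad n=4hH,\qquad k=2\alpha nHd,\qquad k'=Hk.$$
Then $k'\le8\alpha H^4d=2^{23}\alpha^5d$.

The voters form $H$ columns. Each column contains one voter from each of $h$ *rows*, and $h$ further voters from each of three *blocks*. The candidates have the following types.

| Type | Supporters | Copies |
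|---|---|---|
| $a_p$, for $p=1,\dots,h$ | row $p$ | $k'$ |
| $f_q$, for $q=1,2,3$ | block $q$ | $k'$ |
| $z_s$, for $s=1,\dots,H$ | column $s$ | $k'$ |
| $e$ | all three blocks | $k$ |

Assume for a contradiction that $W\subseteq W'$ satisfy $\alpha$-EJR and that neither is $d$-dominated. Let $y=Hd$.

**Step 1: $W$ contains at least $y$ copies of every $a_p$.** Suppose first that $W$ contains at least $y$ copies of every $z_s$. Remove $y$ copies of each $z_s$, which frees $H^2d$ seats. Then add $y+d$ copies of each $a_p$ and of $e$, which takes
$$(h+1)(y+d)=(H^2-1)d$$
seats. The new committee has at most $k$ members, so enough copies are available. Every voter gains exactly $d$. After filling the empty seats arbitrarily, we see that $W$ is $d$-dominated, a contradiction.

Hence there is a column $s$ such that $W$ contains fewer than $y$ copies of $z_s$. The voter in row $p$ and column $s$ approves only the types $a_p$ and $z_s$. We apply $\alpha$-EJR to this single voter with $\ell=k/(\alpha n)=2y$. Her utility is at least $2y$, so $W$ contains at least $y$ copies of $a_p$.

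**Step 2: $W'$ contains at least $y$ copies of every $f_q$.** Since $|W'|=Hk$, there are at least $H/2$ columns $s$ for which $W'$ contains at most $2k$ copies of $z_s$. Let $S$ consist of the voters of block $q$ in these columns. With $\ell=4k$, we have
$$|S|\ \ge\ hH/2\ =\ n/8\ =\ \alpha\ell n/k',$$
and all members of $S$ approve the $k'\ge\ell$ copies of $f_q$. By $\alpha$-EJR, some member has utility at least $4k$. At most $2k$ of this comes from her column, and at most $k$ from type $e$. Thus $W'$ contains at least $k\ge y$ copies of $f_q$.

**Step 3: $W'$ is $d$-dominated.** By the first two steps and $W\subseteq W'$, we can remove $y$ copies of each $a_p$ and each $f_q$ from $W'$. This frees
$$(h+3)y=(H+1)Hd$$
seats. Adding $y+d$ copies of each $z_s$ takes $H(y+d)=(H+1)Hd$ seats. The new committee has size $k'$, so enough copies are available. Every voter gains exactly $d$, which is a contradiction. $\square$

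**Corollary 1.** *Let $\alpha(\cdot)$ and $d(\cdot)$ be nondecreasing functions with positive integer values and $\alpha(k)^5d(k)=o(k)$. Then some profile has no ranking in which every prefix $W_k$ satisfies $\alpha(k)$-EJR and is not $d(k)$-dominated.*

*Proof.* Choose $K$ with $2^{23}\alpha(K)^5d(K)\le K$, and apply Theorem 3 with $\alpha(K)$ and $d(K)$. Both resulting sizes are at most $K$. By monotonicity, the corresponding prefixes of such a ranking would satisfy $\alpha(K)$-EJR and would not be $d(K)$-dominated. This contradicts the theorem. $\square$

## 7 Conclusion

For rankings, PJR and EJR differ sharply in their cost to efficiency. PJR can be approximated arbitrarily well with a logarithmic loss, and up to a polylogarithmic factor with no loss at all. Any constant-factor approximation of EJR can force a loss that is linear in the committee size.

Whether exact PJR is compatible with weak Pareto optimality remains open. In our rule, the only obstacle is the covering step, whose candidates occupy seats that the voters have not fully paid for. Natural next steps are to obtain a constant factor in Theorem 2, or exact PJR with a sublinear loss.
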